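\documentclass[english]{llncs}
\usepackage{amsmath,amssymb,babel}

\def\FD{Fr\'{e}chet distance}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}

\begin{document}

\title{Simplifying Curves and Subdivisions Under the Fr\'{e}chet Distance Without Crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give what is, to our knowledge, the first polynomial-time approximation algorithm for simplifying an arbitrary plane drawing under the \FD\ while preserving its topology. Curves that are simplified one at a time may cross, and forbidding this makes minimum-link simplification NP-hard. Suppose that $k$ links suffice to approximate the edges of a drawing within $\eps$ when crossings are ignored. We compute an equivalent crossing-free drawing with error $O(\eps)$ and $O(k\log k)$ links, however large the input is. The vertices of the output may lie anywhere in the plane. In particular, a simple curve is simplified to a simple curve, which gives a bicriteria answer to a question of Agarwal, Har-Peled, Mustafa and Wang. Our method builds on the argument by which Cook et al.\ untangle curves on folded polygons. We first show how to untangle monotone curves without letting either errors or bends accumulate. We then extend this to general drawings by means of a topological grid.
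\end{abstract}

\section{Introduction}

To \emph{simplify} a polygonal curve is to replace it by a nearby curve with fewer links. The \FD\ is a natural measure of the error, since it requires that the two curves can be traversed together, in order, while staying close. For the curves of a map, closeness is not enough. A coastline should not cross itself, the banks of a river should not change sides, and an island should stay in its lake. These conditions couple curves, and distant parts of one curve, that could otherwise be handled separately.

Simplification is well understood when crossings are allowed \cite{GHMS,AHMW,KLW,KKLMW}. In \cite{AHMW} a near-linear time algorithm is given whose output is no larger than the optimum for a constant fraction of the permitted error. The authors ask whether there is a provably efficient exact or approximation algorithm that returns a simple curve whenever the input is simple. The general results on this question have been negative. In \cite{GHMS} it is shown to be NP-hard to find a minimum-link simple chain or subdivision in a fattened copy of the input. In \cite{EM} it is shown that, if only input vertices may be used and the error bound is strict, the smallest simplification of a subdivision cannot be approximated within $n^{1/5-\delta}$ unless $\mathrm{P}=\mathrm{NP}$. The algorithm of \cite{BKS} preserves topology but has no size guarantee for general inputs, and \cite{FMMSW} uses integer programming and heuristics. The closest approximation result we know is \cite{GW}, which joins prescribed boundary vertices of a simple polygon by disjoint paths with a nearly minimum number of links.

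A similar difficulty arises for the \FD\ between surfaces. In \cite{CDHSW} the diagonals of one folded polygon are mapped into another independently, and the resulting curves are untangled at the cost of a constant factor in the distance. Our contribution is to turn this idea into a simplification algorithm. We simplify all edges independently, to $O(k)$ links, and untangle them into a plane drawing with $O(k\log k)$ links and error $O(\eps)$. As in \cite{AHMW}, the guarantee compares with the optimum for a smaller error. The output is a \emph{weak} simplification in the terminology of that paper, meaning that its vertices are unrestricted. The main obstacle is that untangling creates bends, which is harmless in \cite{CDHSW} but is exactly what we must avoid. In Section~\ref{sec:monotone}, we resolve this for monotone curves. In Section~\ref{sec:walls}, we split a general drawing into monotone parts and small parts. In Section~\ref{sec:algorithm}, we assemble the algorithm.

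\section{Preliminaries}

The \FD\ of two curves $\alpha,\beta:[0,1]\to\R^2$ is
\[
\delta_F(\alpha,\beta)=\inf_{\sigma}\ \max_{t}\ \|\alpha(t)-\beta(\sigma(t))\|,
\]
where $\sigma$ ranges over the increasing homeomorphisms of $[0,1]$ and the norm is Euclidean. It can be computed for polygonal curves in polynomial time \cite{AG}.

A \emph{plane drawing} $\gamma$ is a finite graph whose edges are simple polygonal curves or loops that meet only at common endpoints. It need not be connected, and we represent an isolated point by a tiny edge. A simple curve or simple polygon is a drawing with one edge. The segments of the edges are called \emph{links}, and $n$ is their number. Two drawings are \emph{equivalent} if an orientation-preserving homeomorphism of the plane takes one to the other, edge by edge.

For $\eps>0$ and an edge $e$, let $k_e$ be the least number of links of any polygonal curve within \FD\ $\eps$ of $e$, and let $k=\sum_e k_e$. Every simplification of $\gamma$ with error $\eps$, crossing-free or not, has at least $k$ links. We use the real RAM with square roots and the floor function. A \emph{bend} of a piecewise linear function is an interior point of its domain at which the slope changes.

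\subsection{Summary of the Untangling Argument}

We use two ideas from \cite{CDHSW}, which in turn builds on \cite{BBW}. The first is that curves in a convex subdivision can be kept disjoint by controlling the order in which they cross its edges. The second is that a tangled curve can be moved to the highest level of the arrangement of the curves it must stay above. The resulting error does not depend on the number of curves.

In our setting the second idea reads as follows. Let $\varphi_1,\ldots,\varphi_m$ be functions on intervals with disjoint graphs, and let $f_i$ be a linear function with $|f_i-\varphi_i|\le\delta$. Replace $f_i(x)$ by the maximum of $f_j(x)$ over all $j$ with $\varphi_j(x)\le\varphi_i(x)$. The new functions are in the proper order. They are also within $\delta$ of the $\varphi_i$, because $f_j\le\varphi_j+\delta\le\varphi_i+\delta$. However, they can have $\Theta(m^2)$ pieces in total. Straightening them one after another is not an immediate remedy, as each curve can pass its additional error on to the next.

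\subsection{Simplifying Edges Independently}

The \emph{chord} of an arc is the segment joining its endpoints. The following greedy argument is a variant of the one in \cite{AHMW}.

\begin{lemma}\label{lem:greedy}
In polynomial time we can cut the edges of $\gamma$ into $m\le\min(2k,n)$ arcs, each within \FD\ $2\eps$ of its chord.
\end{lemma}

\begin{proof}
Walk along an edge $e$. From the current vertex, jump to the last vertex such that the arc between them is within $2\eps$ of its chord. A jump over one link is always possible.

An optimal simplification divides $e$ into $k_e$ stretches, each within $\eps$ of a segment. A subarc of a stretch is within $\eps$ of a subsegment, whose endpoints are within $\eps$ of those of the subarc. Hence the subarc is within $2\eps$ of its own chord. A jump from a vertex of a stretch therefore reaches at least the last vertex of that stretch, and one more jump leaves it. There are at most $2k_e$ jumps.
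\qed
\end{proof}

\subsection{Drawing Inside Convex Regions}

Once the points at which a drawing meets the boundary of a convex region have been placed in the proper order, its interior can be filled in with few links.

\begin{lemma}\label{lem:convex}
Let $F$ be a closed polygonal disk containing a plane drawing that meets $\partial F$ only at vertices of the graph. Every homeomorphism from $\partial F$ to the boundary of a convex polygon $R$ extends to a homeomorphism $F\to R$ under which each edge has at most three links. The new drawing can be computed in polynomial time.
\end{lemma}

This is a consequence of Floater's version \cite{Floater} of Tutte's theorem \cite{Tutte}; see Appendix~\ref{app:convex} for the proof.

\section{Untangling Monotone Curves}\label{sec:monotone}

In this section we untangle graphs of functions using few bends. A line that runs into an earlier curve will be turned towards the last bend of that curve. This prevents bends from accumulating. It also prevents errors from accumulating, because the envelope inequality above continues to hold at every bend.

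\subsection{Nested Intervals}

\begin{lemma}\label{lem:nested}
Let $I_1,\ldots,I_N$ be closed intervals, any two of which are nested or disjoint. Let $\varphi_i:I_i\to\R$ be continuous functions with pairwise disjoint graphs, and let $f_i$ be linear with $|f_i-\varphi_i|\le\delta$ on $I_i$. There are continuous piecewise linear functions $g_i:I_i\to\R$, each with at most two bends, such that $|g_i-\varphi_i|\le3\delta$, and $g_i\le g_j$ wherever $\varphi_i<\varphi_j$. They can be computed in polynomial time from the $I_i$, the $f_i$ and the vertical order of the $\varphi_i$.
\end{lemma}

\begin{proof}
Call a pair of functions $\ell\le u$ on an interval $I$ \emph{tidy} if either $\ell=u$ on $I$, or there is a subinterval $[s,t]$ such that
\begin{itemize}
\item $\ell$ is convex and $u$ is concave on $[s,t]$, and
\item on each component of $I\setminus[s,t]$, the two functions coincide and are linear.
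\end{itemize}
A tidy pair remains tidy on every subinterval of $I$.

Begin with two constant functions, one far above and one far below all others, defined on an interval containing every $I_i$. For these put $g=f=\varphi$. Insert the remaining functions by nonincreasing length of $I_i$. Thus every earlier interval contains the current one or is disjoint from it. We maintain three invariants.
\begin{enumerate}
\item[(a)] Each $g_i$ has at most two bends. We have $|g_i-\varphi_i|\le3\delta$ everywhere and $|g_i-\varphi_i|\le\delta$ at the bends of $g_i$.
\item[(b)] The inserted $g_i$ are weakly ordered as the $\varphi_i$ are.
\item[(c)] Over an interval that is still to be inserted, any two inserted functions that are consecutive in this order form a tidy pair.
\end{enumerate}

Let $I,\varphi,f$ be the next item. Let $\ell$ and $u$ be the functions $g_j$ of its lower and upper neighbor among the inserted items defined on $I$. By (a), on $I$ we have
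\begin{equation}\label{eq:envelope}
\begin{aligned}
\ell&\le\varphi+3\delta, &\qquad \ell&\le\varphi+\delta\ \text{ at the bends of }\ell,\\
u&\ge\varphi-3\delta, &\qquad u&\ge\varphi-\delta\ \text{ at the bends of }u.
\end{aligned}
\end{equation}
It suffices to find $g$ with $\ell\le g\le u$ that satisfies (a) and makes $(\ell,g)$ and $(g,u)$ tidy. If $I$ is a point, take the median of $\ell,f,u$. If $\ell=u$ on $I$, take $g=\ell$; then (a) follows from (\ref{eq:envelope}).

Otherwise $u-\ell$ is concave, nonnegative and not identically zero on $[s,t]$, so it is positive on $(s,t)$. The region $Z$ between $\ell$ and $u$ over $[s,t]$ is a convex polygon. All bends of $\ell$ and $u$ in the interior of $I$ lie in $[s,t]$. Outside $[s,t]$ the function $\ell=u$ is within $3\delta$ of $\varphi$ by (\ref{eq:envelope}). There are two cases.

Case (I) occurs when the line $f$ misses the interior of $Z$. By symmetry assume $f\le\ell$ on $[s,t]$, and take $g=\ell$. On $[s,t]$ we have $g\ge\varphi-\delta$, which together with (\ref{eq:envelope}) gives (a). Both new pairs are tidy.

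Case (II) occurs when $f$ meets the interior of $Z$. Let $A_0$ and $B_0$ be the left and right ends of its intersection with $Z$. We define a point $B\in Z$ and the part of $g$ to the right of $B$.

Suppose $B_0$ is on $\ell$. If $\ell$ has a bend in the interior of $I$ to the right of $B_0$, let $B$ be the point of $\ell$ at the last such bend. Otherwise let $B=B_0$. To the right of $B$ put $g=\ell$, which is linear there. Since $f>\ell$ just before $B_0$ and $\ell$ is convex, we have
\[
\ell\ge f\ge\varphi-\delta\qquad\text{on }[x(B_0),t].
\]
With (\ref{eq:envelope}), this shows that $B$ is within vertical distance $\delta$ of $\varphi$, and that $|g-\varphi|\le3\delta$ to the right of $B$.

If $B_0$ is on $u$, proceed symmetrically. If it is on both, then $x(B_0)=t$ and the two rules agree. If it is on neither, then $x(B_0)$ is the right end of $I$ and we put $B=B_0$. Define $A$, and $g$ to the left of $A$, in the same way. Between $A$ and $B$ let $g$ be the segment $AB$.

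This segment lies in $Z$, so $\ell\le g\le u$. Its endpoints are within $\delta$ of $\varphi$ and hence within $2\delta$ of $f$. The whole segment is then within $2\delta$ of $f$, and so within $3\delta$ of $\varphi$. Only $A$ and $B$ can be bends, which proves (a).

To see that $(\ell,g)$ is tidy, let $s'=x(A)$ if $A$ is on $\ell$ and $s'=s$ otherwise. Likewise let $t'=x(B)$ if $B$ is on $\ell$ and $t'=t$ otherwise. Over $[s',t']$ the graph of $g$ is the upper boundary of the part of $Z$ on or below the line $AB$, so $g$ is concave there. On either side of $[s',t']$ the functions $g$ and $\ell$ coincide and are linear. The pair $(g,u)$ is symmetric.

The construction uses the $\varphi_i$ only to identify $\ell$ and $u$.
\qed
\end{proof}

\subsection{Arbitrary Intervals}

Let $X=200\mathbb{Z}$. Suppose that $\varphi_1,\ldots,\varphi_m$ have disjoint graphs, are defined on intervals with ends in $X$, and are linear between consecutive points of $X$. Suppose also that $|f_i-\varphi_i|\le2$ for linear functions $f_i$.

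We reduce to Lemma~\ref{lem:nested} with a segment tree \cite{BCKO}. Divide the relevant points of $X$ into at most $4m$ groups: each interval end by itself, and each nonempty run of points strictly between two consecutive ends. Build a balanced binary tree on the groups, and associate with each node the convex hull of its points. These hulls are nested or disjoint. The points of $X$ in the domain of $\varphi_i$ are partitioned among $O(\log 2m)$ nodes.

Apply Lemma~\ref{lem:nested} to the restrictions of all the $\varphi_i$ to the hulls of their nodes. Keep the resulting values at the points of $X$ and interpolate linearly. Each restriction contributes at most six bends. The weak order and the error bound $6$ hold at the points of $X$, and hence between them.

It remains to make the order strict. The relation ``$\varphi_i$ lies below $\varphi_j$ somewhere'' is acyclic \cite{GY}. Indeed, in a shortest cycle consider the function whose domain ends first. Its two neighbors in the cycle are both defined at that end, so it can be skipped, a contradiction. Number the functions $1,\ldots,m$ consistently with the relation and add $i/m$ to the $i$th one. This proves the following theorem.

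\begin{theorem}\label{thm:monotone}
For $\varphi_i$ and $f_i$ as above there are continuous piecewise linear functions $g_i$ on the same intervals, each with $O(\log 2m)$ bends, all of them in $X$, such that $|g_i-\varphi_i|\le7$, and $g_i<g_j$ wherever $\varphi_i<\varphi_j$. They can be computed in time polynomial in $m$ from the intervals, the $f_i$ and the vertical order.
\end{theorem}

\section{Long Arcs and Walls}\label{sec:walls}

The arcs of Lemma~\ref{lem:greedy} have arbitrary directions and need not be monotone. In this section we separate the roughly horizontal arcs from the roughly vertical ones. We then build a curved grid with respect to which the long arcs behave like graphs of functions.

Rescale so that $3\eps=1$. Let $\alpha_1,\ldots,\alpha_m$ be the arcs, and parameterize the chord $c_i$ of $\alpha_i$ by arc length over $[0,L_i]$. Since $\delta_F(\alpha_i,c_i)<1$, we can parameterize $\alpha_i$ over the same interval so that
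\[
\|\alpha_i(t)-c_i(t)\|\le1 .
\]
A subarc over a parameter interval of length at most $1$ has diameter at most $3$. If $L_i=0$, then $\alpha_i$ itself has diameter at most $3$. We treat it as such a subarc and assign any direction to its chord.

\subsection{Horizontal and Vertical Arcs}

Let $\theta_i\le\pi/4$ be the angle between $c_i$ and the nearer of the two directions of slope $\pm1$.

\begin{lemma}\label{lem:axes}
In polynomial time we can rotate the coordinate axes so that every $\theta_i$ is positive and $\sum_i1/\theta_i=O(m\log 2m)$.
\end{lemma}

The proof is by averaging and is given in Appendix~\ref{app:axes}.

Suppose $c_i$ has slope less than $1$ in absolute value. Take the longest parameter interval within $[800/\theta_i,\ L_i-800/\theta_i]$ over which the $x$-range of $c_i$ has the form $[a_1-100,a_2+100]$, with $a_1<a_2$ in $X$. If there is one, we call the corresponding subarc of $\alpha_i$ an \emph{H-arc}, orient it from left to right, and say that it \emph{spans} the points of $X\cap[a_1,a_2]$. Its two \emph{collars} are the parts over which $c_i$ has $x$-coordinate at most $a_1+100$ or at least $a_2-100$. For the steeper chords, define \emph{V-arcs} and their collars by exchanging $x$ and $y$.

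Cut the collars, and everything outside the H-arcs and V-arcs, into subarcs of parameter length at most $1$. We call these the \emph{short arcs}. The arc $\alpha_i$ contributes $O(1/\theta_i)$ of them, so there are $O(m\log 2m)$ in total.

\begin{lemma}\label{lem:far}
Every H-arc is at distance more than $400$ from every V-arc.
\end{lemma}

\begin{proof}
Suppose not, and let the arcs belong to $\alpha_i$ and $\alpha_j$. Then there are points $p\in c_i$ and $q\in c_j$ with $\|p-q\|\le402$, at distance at least $800/\theta_i$ and $800/\theta_j$ from the ends of their chords. Let $\psi\le\pi/2$ be the angle between the chords. Turning one direction into the other passes a direction of slope $\pm1$, so $\psi\ge\max(\theta_i,\theta_j)$.

The supporting lines meet at a point $o$ within $402/\sin\psi$ of both $p$ and $q$. Since $800/\psi>405/\sin\psi$, both chords extend more than $\rho=3/\sin\psi$ beyond $o$ in both directions. Shift the parameters so that $c_i(0)=c_j(0)=o$. On the boundary of the square $[-\rho,\rho]^2$, the invertible linear map $(s,t)\mapsto c_i(s)-c_j(t)$ has norm at least $\rho\sin\psi=3$. The map $(s,t)\mapsto\alpha_i(s)-\alpha_j(t)$ differs from it by at most $2$. It therefore has winding number $\pm1$ on that boundary and vanishes somewhere in the square. Thus the interiors of $\alpha_i$ and $\alpha_j$ meet, a contradiction.
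\qed
\end{proof}

\subsection{The Topological Grid}

A straight grid line may cross an arc many times. We replace it by a \emph{wall}, which runs along the envelope of the small pieces of the drawing that touch the line. Walls are taken in general position. They meet $\gamma$ and one another only in transversal crossings, they avoid the endpoints of the short arcs, and no two of them cross on $\gamma$.

If an H-arc $T$ spans $a$, let $(a,\varphi_T(a))$ be its last point on the line $x=a$. Let $f_T$ be the linear function whose graph contains the chord from which $T$ was defined. As its slope is less than $1$ in absolute value, $|\varphi_T(a)-f_T(a)|\le2$.

\begin{lemma}\label{lem:wall}
For each $a\in X$ there is a simple polygonal curve $\Lambda_a$ in the strip $a<x<a+6$, running from $y=-\infty$ to $y=+\infty$, with the following properties.
\begin{enumerate}
\item[(i)] It crosses each H-arc $T$ spanning $a$ exactly once, within distance $1$ of $(a,\varphi_T(a))$, and it misses the other H-arcs. The crossings occur along $\Lambda_a$ in the order of the values $\varphi_T(a)$.
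\item[(ii)] It crosses each short arc at most twice.
\item[(iii)] If $p$ precedes $q$ on $\Lambda_a$, then $y(p)\le y(q)+12$.
\end{enumerate}
\end{lemma}

\begin{proof}
The \emph{stub} of an H-arc spanning $a$ is its part between its first and last points on $x=a$. Over the stub, the $x$-coordinate of the chord changes by at most $2$. The stub thus has parameter length at most $2\sqrt2$ and diameter less than $5$.

Let $K$ be the union of the half-plane $x\le a$, the stubs, and all short arcs that meet this half-plane and do not belong to an H-arc. Then $K$ is connected, and its part to the right of $x=a$ is bounded and lies in $x\le a+5$. Take a thin regular neighborhood of $K$. Its boundary has exactly one unbounded component, which we take as $\Lambda_a$. The neighborhood lies to the left of $\Lambda_a$. An arc crosses the boundary of the neighborhood once for each place where it leaves $K$.

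An H-arc spanning $a$ lies in $K$ up to the end of its stub. Afterwards it is disjoint from $K$, since it meets the rest of the drawing only at its endpoint, where $x\ge a+99$. It starts to the left of $\Lambda_a$ and ends to the right, so its single crossing is on $\Lambda_a$. The pieces from the ends of the stubs to these crossings are disjoint cross-cuts of the strip between $x=a$ and $\Lambda_a$. They therefore occur in the same order on both sides of the strip. The other H-arcs stay at distance at least $99$ from $x=a$. This proves (i), and also (ii) for the short arcs inside H-arcs. Any other short arc is contained in $K$ or meets $K$ only at its endpoints, which proves (ii).

Every point of $\Lambda_a$ is joined to the line $x=a$ by a path of diameter less than $6$ in the same strip. If $y(p)>y(q)+12$, the paths from $p$ and $q$ are disjoint, and the path from $p$ reaches the line at a higher point. Hence $q$ precedes $p$, which proves (iii).
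\qed
\end{proof}

Exchanging the roles of $x$ and $y$, and of H-arcs and V-arcs, gives a wall $M_b$ in the strip $b<y<b+6$ for each $b\in X$. The walls $\Lambda_a$ and $M_b$ may cross several times, and we now repair this.

All their crossings lie in $(a,a+6)\times(b,b+6)$. By (iii), the part of either wall between two crossings lies in the box $Q_{ab}=(a-20,a+20)\times(b-20,b+20)$. Suppose no V-arc meets $Q_{ab}$. Let $p$ and $q$ be the first and last points of $M_b$ on $\Lambda_a$. Reroute $M_b$ so that, from just before $p$, it runs closely along the left side of $\Lambda_a$ and crosses only at $q$. If some V-arc meets $Q_{ab}$, then by Lemma~\ref{lem:far} no H-arc does, and we reroute $\Lambda_a$ along $M_b$ instead.

The boxes are far apart, so these changes are independent. They do not affect the crossings of $\Lambda_a$ with H-arcs or of $M_b$ with V-arcs. They add at most two crossings between a given wall and a given short arc, and a short arc meets at most one wall of each family. We have shown the following.

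\begin{lemma}\label{lem:grid}
There are simple polygonal walls $\Lambda_a\subset\{|x-a|<20\}$ and $M_b\subset\{|y-b|<20\}$, for $a,b\in X$, such that each $\Lambda_a$ crosses each $M_b$ exactly once. Every short arc has at most eight crossings with walls. Property (i) of Lemma~\ref{lem:wall} holds for the $\Lambda_a$, and its counterpart for V-arcs holds for the $M_b$.
\end{lemma}

The walls form a grid. We call its vertices \emph{corners}, its edges \emph{vertical} or \emph{horizontal sides}, and its closed faces \emph{cells}. Each cell lies in a square $[a-20,a+220]\times[b-20,b+220]$, and so has diameter less than $340$.

\section{Approximation Algorithm}\label{sec:algorithm}

In this section we construct a homeomorphism $h$ of the plane that moves every point by $O(1)$ and makes $h(\gamma)$ a drawing with few links. We define $h$ first on the walls and long arcs, and then on the regions between them. Moving parts of a drawing to a grid in an order-preserving way is reminiscent of snap rounding \cite{GM}. Here, however, the grid is moved to fit the long arcs, so that they pass through most cells without bending.

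\subsection{Placing the Spines and Corners}

The \emph{spine} of an H-arc is its part between its first and last crossings with the walls $\Lambda_a$. Spines of V-arcs are defined using the walls $M_b$. The rest of a long arc lies in its collars, so everything outside the spines is covered by short arcs.

Extend each $\varphi_T$ linearly between consecutive points of $X$. Between two consecutive walls the H-spines are disjoint cross-cuts, so they meet both walls in the same order. By Lemma~\ref{lem:grid}, the graphs of the $\varphi_T$ are therefore disjoint. Theorem~\ref{thm:monotone} gives functions $g_T$, and we let $h$ take the crossing of $T$ with $\Lambda_a$ to $(a,g_T(a))$. The V-spines are treated symmetrically.

Next consider the corner $\Lambda_a\cap M_b$. If $T$ crosses $\Lambda_a$ before this corner, the crossing is below $M_b$. Thus $\varphi_T(a)<b+21$ and $g_T(a)<b+28$. If $T$ crosses after the corner, then $\varphi_T(a)>b-21$ and $g_T(a)>b-28$. Hence we can choose $\hat y$ with $|\hat y-b|<30$ that is strictly larger than all $g_T(a)$ of the first kind and strictly smaller than all of the second kind. We choose $\hat y=b$ whenever possible. If this is not possible, the same inequalities show that some H-arc passes within $21$ of $(a,b)$. Choose $\hat x$ in the same way from the V-spines, and let $h$ take the corner to $(\hat x,\hat y)$.

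A cell and the disks of radius $21$ around its four grid points together have diameter less than $400$. Lemma~\ref{lem:far} gives the following property and its counterpart for V-arcs.
\begin{itemize}
\item[$(*)$] If a cell meets an H-arc, then it meets no V-arc, and each of its four corners $\Lambda_a\cap M_b$ has $\hat x=a$.
\end{itemize}

The points $(\hat x,\hat y)$ are the vertices of a tiling of the plane by convex quadrilaterals. To see this, triangulate the square grid with vertex set $X^2$ and extend the displacements $(\hat x-a,\hat y-b)$ linearly. All partial derivatives are less than $60/200$ in absolute value, so the displacement has Lipschitz constant at most $0.6$. Adding it to the identity gives an orientation-preserving homeomorphism of the plane. This holds for either diagonal of each square, so the images of the squares are convex.

\subsection{Filling In the Faces}

Delete every horizontal side that meets an H-spine and every vertical side that meets a V-spine. Let $\Sigma$ be the union of the remaining sides and the spines. Its \emph{nodes} are the corners and the crossings placed above. Extend $h$ by mapping each piece of $\Sigma$ between consecutive nodes homeomorphically to the segment joining their images.

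\begin{lemma}\label{lem:faces}
Every closed face $F$ of $\Sigma$ is a disk of diameter at most $1940$. The map $h$ takes $\partial F$ homeomorphically, preserving orientation, to the boundary of a convex polygon $R_F$, and these polygons tile the plane.
\end{lemma}

\begin{proof}
Suppose a vertical side meets H-spines. By $(*)$ its corners are mapped to the line $x=a$, and by the choice of $\hat y$ all its nodes are mapped to that line in the proper order. The same applies to horizontal sides and V-spines. Thus every remaining side is mapped homeomorphically to the corresponding side of the tiling by quadrilaterals.

A cell whose interior meets no spine has no deleted side. It is a face of $\Sigma$, and it corresponds to its quadrilateral.

Now consider the cells whose interiors meet H-spines. By $(*)$, only their horizontal sides can be deleted, and both cells at such a side are of this kind. Merging across deleted sides groups these cells into finite vertical columns. A column is bounded by two consecutive walls $\Lambda_a,\Lambda_{a+200}$ and by two remaining horizontal sides. By $(*)$, its quadrilaterals form a trapezoid between the lines $x=a$ and $x=a+200$. The spines in the column are disjoint cross-cuts from its left wall to its right wall. Their images are segments that meet both vertical sides of the trapezoid in the same order as the spines do. They cut it into smaller trapezoids, one for each face of $\Sigma$ in the column.

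Such a face $F$ is bounded by at most two pieces of spines. Each piece has parameter length at most $203\sqrt2$, and hence diameter less than $290$. Consider a cell that overlaps the interior of $F$. Its interior also meets a spine, so by connectedness it meets one of the pieces bounding $F$. Thus $F$ is covered by at most two closed sets of diameter at most $290+2\cdot340=970$. Since $F$ is connected, its diameter is at most $1940$. The cells met by V-spines are symmetric.
\qed
\end{proof}

Cut the part of $\gamma$ outside the spines at the endpoints of the short arcs and at its crossings with the remaining sides. By Lemma~\ref{lem:grid}, this gives $O(m\log 2m)$ \emph{fragments}. Each lies in one face of $\Sigma$ and meets its boundary at most at endpoints. Extend $h$ over every face by Lemma~\ref{lem:convex}. The result is an orientation-preserving homeomorphism of the plane.

Each fragment is mapped to at most three links. Each of the at most $m$ spines is mapped to $O(\log 2m)$ links. Since $m\le2k$, the drawing $h(\gamma)$ has $O(k\log 2k)$ links.

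A corner moves by at most $50\sqrt2<71$, and any other node by at most $8$. The polygon $R_F$ is the convex hull of the images of the nodes on $\partial F$. Hence every point of $F$ moves by at most $1940+71<2100$. In the original units this is $6300\eps$.

\subsection{Running Time}

The grid is infinite, but the output depends on only a small part of it. To apply Theorem~\ref{thm:monotone} we need the vertical order of the $\varphi_T$. For any two of them with overlapping domains, it can be read off $\gamma$ at an end of one of the domains.

The only faces that we need to fill are those containing fragments. By Lemma~\ref{lem:faces}, they lie within constant distance of the short arcs. Rerouting a wall, deleting a side, and deciding whether a nearby crossing precedes a corner are all local operations. It therefore suffices to construct the $O(m\log 2m)$ walls whose lines pass within constant distance of a short arc, and to perform these operations only near short arcs. Each wall of Lemma~\ref{lem:wall} is computed from a polygonal complex of size polynomial in $n$. All other steps take polynomial time by Lemmas~\ref{lem:greedy}, \ref{lem:convex} and~\ref{lem:axes}. We obtain our main result.

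\begin{theorem}\label{thm:main}
Let $\gamma$ be a plane drawing with $n$ links whose edges can be simplified independently, with Fr\'{e}chet error $\eps$, to $k$ links in total. There is an orientation-preserving homeomorphism $h$ of the plane that moves no point by more than $6300\eps$ and for which $h(\gamma)$ is a plane drawing with $O(k\log 2k)$ links. The drawing $h(\gamma)$ can be computed in time polynomial in $n$.
\end{theorem}

The map $h$ itself certifies that each edge is within \FD\ $6300\eps$ of its image. Applying Theorem~\ref{thm:main} with $\eps/6300$ in place of $\eps$, and recalling that $k$ is a lower bound for every simplification, gives the approximation guarantee.

\begin{theorem}\label{thm:approx}
Given a simple polygonal curve, a simple polygon, or any plane drawing, and given $\eps>0$, we can compute in polynomial time an equivalent crossing-free simplification with Fr\'{e}chet error at most $\eps$ and $O(\kappa\log 2\kappa)$ links. Here $\kappa$ is the least number of links of a crossing-free simplification with error $\eps/6300$.
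\end{theorem}

\section{Future Work}

We have not shown that the logarithmic factor is necessary. It enters twice, through the segment tree in Theorem~\ref{thm:monotone} and through the choice of axes in Lemma~\ref{lem:axes}. It would be interesting to know whether $O(k)$ links always suffice for error $O(\eps)$. We also made no attempt to optimize the constant in the error. We leave open whether it can be brought close to $1$, and whether a comparable guarantee holds when only input vertices may be used.

One freedom that we use cannot be given up. There are planar graphs with $k$ edges and prescribed vertex positions for which every plane drawing has $\Omega(k^2)$ bends \cite{PW}. Taking $\eps$ larger than the diameter of such a drawing shows that Theorem~\ref{thm:main} fails if the endpoints of the edges must stay in place.

\appendix

\section{Proof of Lemma~\ref{lem:convex}}\label{app:convex}

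We use the following theorem \cite{Floater}. Consider a map from a simplicial triangulation of a disk to the plane that is linear on each triangle. Suppose that it takes the boundary homeomorphically to the boundary of a convex polygon, and takes each interior vertex to a convex combination, with positive weights, of the images of its neighbors. If no interior edge joining two boundary vertices is mapped into the boundary of the polygon, then the map is injective.

\begin{proof}
Add $\partial F$ to the drawing as a cycle. Its vertices are the vertices of the drawing on $\partial F$ and the preimages of the corners of $R$. Add further arcs inside $F$ to make the graph connected. Subdivide every interior edge twice. The graph is now simple, and each of its faces in $F$ is an open disk.

In a face with boundary walk $v_0,\ldots,v_{r-1}$, insert a cycle $w_0,\ldots,w_{r-1}$ and a central vertex $z$. Form the triangles $v_iv_{i+1}w_i$, $w_iv_{i+1}w_{i+1}$ and $w_iw_{i+1}z$, with indices modulo $r$. This gives a simplicial triangulation of $F$, with curved edges, in which no interior edge joins two boundary vertices.

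Place the boundary vertices as prescribed, and place each interior vertex at the average of its neighbors. This is a linear system of polynomial size, and it has a unique solution because the graph is connected. By the theorem, the result is a straight-line triangulation of $R$ isomorphic to the triangulation of $F$. Map the edges to the corresponding segments, using the given map on $\partial F$, and extend over each triangle by the Schoenflies theorem. Every original edge becomes a path of three segments.
\qed
\end{proof}

\section{Proof of Lemma~\ref{lem:axes}}\label{app:axes}

\begin{proof}
Let $N$ be the power of two with $4m\le N<8m$, and put $\sigma=\pi/(2N)$. Consider the rotations by $j\sigma$ for $0\le j<N$. They can be computed with square roots.

For a fixed chord, the $N$ resulting values of $\theta_i$ are the distances from one point of a circle of length $\pi/2$ to $N$ equally spaced points on it. At most two of them are less than $\sigma$. The others, in increasing order, are at least $\sigma,\sigma,2\sigma,2\sigma,\ldots$. Their reciprocals sum to at most $2H_N/\sigma$, where $H_N$ is the $N$th harmonic number.

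Discard every rotation for which some $\theta_i$ is less than $\sigma$. At least $N-2m\ge2m$ rotations remain. Over these, the average of $\sum_i1/\theta_i$ is at most
\[
\frac{1}{2m}\cdot m\cdot\frac{2H_N}{\sigma}=\frac{H_N}{\sigma}=O(m\log 2m).
\]
We evaluate the sum for each remaining rotation and take the smallest.
\qed
\end{proof}

\end{document}
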